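\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{construction}{Construction}[section]
\newcommand{\clc}{{\rm cl}^{\rm c}}

\title{\bf Closures, light nets and hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:}
A graph of order $n$ is claw-$o$-heavy if each of its induced claws has two nonadjacent vertices whose degrees sum to at least $n$. In 2024, Shang, Broersma, Zhang and Li used \v{C}ada's closure to reduce all $o$-heavy pairs for hamiltonicity to one sufficient condition on induced nets. We show that a much weaker condition suffices, with best possible bounds. In particular, a 2-connected claw-$o$-heavy graph is hamiltonian if the three end-vertices of each induced net have degree sum at least $n-2$. This also strengthens the theorem of Chiba and Fujisawa that settled Broersma's conjecture on nets. We further solve a problem of \v{C}ada, Li, Ning and Zhang on the end-vertices of induced copies of $P_6$ and $W$. All of this rests on a structure theorem with no degree hypothesis: a 2-connected non-hamiltonian line graph of a triangle-free graph has two isometric nets whose triangles lie in disjoint maximal cliques.

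\smallskip
\noindent{\bf Keywords:} Closure, hamiltonian graph, claw-$o$-heavy graph, net, dominating closed trail
\end{minipage}
\end{center}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined notation follows~\cite{BM}. For a vertex set or subgraph $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]$ for $N(X)$ together with the vertices of $X$. A vertex of degree one is called an \emph{end-vertex} or a \emph{leaf}.

The \emph{claw} is $K_{1,3}$. The \emph{net} $N$ consists of a triangle $a_1a_2a_3$ and three disjoint pendant edges $a_ib_i$. We use these labels throughout, and call the sets $L_i=\{a_i,b_i\}$ the \emph{limbs} of the net. Deleting one or two end-vertices from $N$ gives the \emph{bull} $B$ or the graph $Z_1$, respectively. The graph $Z_2$ is a triangle with a pendant path of length two. The \emph{wounded} $W$ is a triangle with pendant paths of lengths one and two at distinct vertices. The path and the cycle of order $k$ are $P_k$ and $C_k$.

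Duffus, Gould and Jacobson~\cite{DGJ} proved that a 2-connected graph with no induced claw or net is hamiltonian. Many later results allow these subgraphs, provided that some of their vertices have large degree. We recall two such lines of research.

The first uses Ore's bound. Let $G$ be a graph of order $n$. A vertex is \emph{heavy} if its degree is at least $n/2$. An \emph{$o$-heavy pair} consists of two nonadjacent vertices with degree sum at least $n$, and $G$ is \emph{$S$-$o$-heavy} if each induced copy of $S$ contains such a pair. Li et al.~\cite{LRWZ} showed that a 2-connected claw-$o$-heavy graph is hamiltonian if it is $S$-$o$-heavy for some
\[
S\in\mathcal S=\{P_4,P_5,C_3,Z_1,Z_2,B,N,W\}.
\]
Li and Ning~\cite{LN}, extending a theorem of Hu~\cite{Hu}, obtained the same conclusion when each induced $P_4$ of each induced net has a heavy vertex.

Shang et al.~\cite{SBZL} traced all cases $S\in\mathcal S$ back to one condition on nets, using the closure $\clc(G)$ of \v{C}ada~\cite{Cada}. They call an induced net \emph{$p$-heavy} if two vertices of its triangle have degree sum at least $n$. They call it \emph{$q$-heavy} if it can be labeled so that $a_1$ and $b_1$ are heavy and, for $j=2,3$, we have $d(a_j)=3$, $d(b_j)=2$, and the second neighbor of $b_j$ is heavy. A graph is \emph{$N$-$pq$-heavy} if each of its induced nets is of one of these two kinds.

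\begin{theorem}[Shang et al.~\cite{SBZL}]\label{ThSBZL}
Let $G$ be a 2-connected claw-$o$-heavy graph. If $G$ is $N$-$pq$-heavy, or $S$-$o$-heavy for some $S\in\mathcal S$, then $\clc(G)$ is claw-free and $N$-$pq$-heavy. Moreover, all 2-connected claw-free $N$-$pq$-heavy graphs are hamiltonian.
\end{theorem}

They obtain the last assertion by sorting the closures into six explicit classes.

The second line starts from the minimum degree bound $(n-2)/3$ of Matthews and Sumner~\cite{MS} for claw-free graphs. In 1993, Broersma~\cite{Broersma} conjectured that this bound is needed only at the end-vertices of nets.

\begin{theorem}[Chiba and Fujisawa~\cite{CF}]\label{ThCF}
A 2-connected claw-free graph of order $n$ is hamiltonian if all end-vertices of its induced nets have degree at least $(n-2)/3$.
\end{theorem}

Earlier, \v{C}ada et al.~\cite{CLNZ} had proved this with the bound $n/3+1$, for $P_6$ and $W$ as well as for $N$. They asked whether $(n-2)/3$ suffices in all three cases \cite[Problem~1]{CLNZ}. We know of no previous solution for $P_6$ or $W$.

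We prove a common strengthening of the sufficient conditions in Theorems~\ref{ThSBZL} and~\ref{ThCF}. For an induced net $M$, let $s(M)$ be the number of vertices outside $M$ with neighbors in at least two limbs, and let $f(M)$ be the number of vertices outside $N[M]$.

\begin{theorem}\label{ThHam}
Let $G$ be a 2-connected claw-$o$-heavy graph of order $n$. Suppose that every induced net $M$ of $G$, suitably labeled, satisfies at least one of the following:
\begin{itemize}
\item[(1)] $d(b_1)+d(b_2)+d(b_3)\ge n-2$;
\item[(2)] $d(a_1)+d(b_2)+d(b_3)\ge n$;
\item[(3)] $d(u)+d(v)\ge n$ for some $u\in L_1$ and $v\in N[L_2]\setminus L_1$;
\item[(4)] $s(M)>f(M)$.
\end{itemize}
Then $G$ is hamiltonian.
\end{theorem}

Different nets may satisfy different conditions, and none of the four bounds can be lowered. Condition~(3) alone covers the nets with an $o$-heavy pair, the $p$-heavy and $q$-heavy nets, and the nets of Li and Ning. Condition~(1) extends Theorem~\ref{ThCF} from individual degrees to a degree sum, and from claw-free to claw-$o$-heavy graphs. The proof needs no separate treatment of small orders, and it also answers the question of \v{C}ada et al.\ affirmatively.

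Section~\ref{pre} collects our tools. In Section~\ref{light} we introduce light nets, state the main theorem and deduce the above results from it. Section~\ref{transfer} relates the nets of $\clc(G)$ to those of $G$. In Section~\ref{structure} we prove the structure theorem on which the rest depends. Unlike the one in~\cite{SBZL}, it does not list the closures that satisfy a given degree condition. It exhibits a configuration present in every 2-connected non-hamiltonian closure.

\section{Preliminaries}\label{pre}

\subsection{The closure of a claw-$o$-heavy graph}

The \emph{local completion} at a vertex $x$ adds all missing edges inside $N(x)$. Extending Ryj\'a\v{c}ek's closure for claw-free graphs~\cite{Ry}, \v{C}ada defined $\clc(G)$ by repeating this operation at certain eligible vertices. We need only the following properties; see also \cite[Section~2]{LN}.

\begin{theorem}[\v{C}ada~\cite{Cada}]\label{ThCada}
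Let $G$ be claw-$o$-heavy. Then $\clc(G)$ arises from $G$ by a sequence of local completions, and:\\
(1) $\clc(G)$ is the line graph $L(H)$ of a triangle-free graph $H$;\\
(2) $\clc(G)$ has no $o$-heavy pair; and\\
(3) $\clc(G)$ is hamiltonian exactly when $G$ is.
\end{theorem}

We take $H$ without isolated vertices and identify $V(G)$ with $E(H)$. For $v\in V(H)$, let $\partial(v)$ be the set of edges at $v$, and let $I(v)$ be the set of edges joining $v$ to a leaf.

A \emph{closed trail} of $H$ is a connected subgraph in which all degrees are even; a single vertex is allowed. A subgraph \emph{dominates} an edge if it contains an end of that edge. A closed trail that dominates all edges is a \emph{DCT}. We call $H$ \emph{essentially 2-edge-connected} if it is connected and each of its bridges is incident with a leaf. This holds whenever $L(H)$ is 2-connected.

\begin{theorem}[Harary and Nash-Williams~\cite{HN}]\label{ThHN}
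For a graph $H$ with at least three edges, $L(H)$ is hamiltonian if and only if $H$ has a DCT.
\end{theorem}

\subsection{Auxiliary lemmas}

The first lemma is a known property of the closure (see \cite[Lemma~2.2]{SBZL} and~\cite{LN}), restated in terms of $H$.

\begin{lemma}\label{LePath}
Let $G$ and $H$ be as in Theorem~\ref{ThCada}, and let $v\in V(H)$. Any two members $e,e'$ of $\partial(v)$ are joined in $G$ by a path whose inner vertices lie in $I(v)$.
\end{lemma}

\begin{proof}
We use induction on the step at which $e$ and $e'$ become adjacent. If they are adjacent in $G$, we are done. Otherwise they are joined by the completion at some $g$. As $H$ is triangle-free, $g\in\partial(v)$. After this step the neighborhood of $g$ is a clique, and later completions preserve this property. Hence $g\in I(v)$. Now apply the induction hypothesis to $e,g$ and to $g,e'$.
\end{proof}

The next statement is a special case of \cite[Lemma~2.6]{SBZL}.

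\begin{lemma}\label{LeThree}
Let $z_1,z_2,z_3$ be distinct leaves of a connected graph. Then there are nontrivial paths $J_i$ ending at $z_i$ $(i=1,2,3)$ such that either\\
(1) they have a common origin, are otherwise disjoint, and their union is an induced subgraph; or\\
(2) they are disjoint, their origins form a triangle, and their union with this triangle is an induced subgraph.
\end{lemma}

We shall modify closed trails by the standard method of switching along cycles. For subgraphs $F$ and $C$ of $H$, let $F\oplus C$ have vertex set $V(F)\cup V(C)$ and edge set $E(F)\,\triangle\,E(C)$. A path $pqr$ is a \emph{neck} of a closed trail $T$ if $pq,qr\in E(T)$ and $T-\{pq,qr\}$ has no path from $q$ to $\{p,r\}$.

\begin{lemma}\label{LeSwitch}
Let $C$ be a cycle and $T$ a closed trail of $H$.\\
(1) Let $F$ be a subgraph with all degrees even. If $C$ meets every component of $F$ and shares at most one edge with each, then $F\oplus C$ is a closed trail.\\
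(2) Suppose that $C$ meets $T$ and contains a path $pqr$ with $E(C)\cap E(T)\subseteq\{pq,qr\}$. If $pqr$ is not a neck of $T$, then $T\oplus C$ is a closed trail. Otherwise $T\oplus C$ has exactly two components, one containing $q$ and one containing $C-q$.\\
(3) If $pqr$ and $pqr'$ are necks of $T$, then $r=r'$.
\end{lemma}

\begin{proof}
Switching along $C$ keeps all degrees even, and a closed trail stays connected when one edge is removed. This gives (1), and also (2) unless both $pq$ and $qr$ lie in $T$. In that case each vertex of $T$ is joined in $T-\{pq,qr\}$ to one of $p,q,r$, while $C-q$ joins $p$ to $r$. So (2) follows.

For (3), note that $p$ and $r'$ are the only vertices of odd degree in $T-\{pq,qr'\}$. They are therefore joined by a path in this graph, and the path avoids $q$ because $pqr'$ is a neck. If $r\ne r'$, adding $qr'$ to it gives a path from $q$ to $p$ in $T-\{pq,qr\}$, a contradiction.
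\end{proof}

\section{Light nets and heavy pairs}\label{light}

We call an induced net $M$ of a graph of order $n$ \emph{light} if
\begin{itemize}
\item[(L1)] $d(u)+d(v)\le n-1$ whenever $i\ne j$, $u\in L_i$ and $v\in N[L_j]\setminus L_i$; and
\item[(L2)] $s(M)\le f(M)$.
\end{itemize}
An induced net is \emph{isometric} if no two of its end-vertices have a common neighbor.

An $N$-$pq$-heavy graph has no light net, since (L1) fails for each of its nets. For the wider class of graphs without light nets, the closure has the following property.

\begin{theorem}\label{ThClosure}
If a claw-$o$-heavy graph $G$ has no light net, then $\clc(G)$ has no light isometric net.
\end{theorem}

Our main theorem is the following.

\begin{theorem}\label{ThMain}
Every 2-connected non-hamiltonian claw-$o$-heavy graph contains a light net. This net can be chosen so that each of its end-vertices is also an end-vertex of an induced $P_6$ and of an induced $W$.
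\end{theorem}

We prove these theorems in Sections~\ref{transfer} and~\ref{structure}. Their consequences follow from a short count.

\begin{lemma}\label{LeSum}
If $M$ is a light net of a claw-$o$-heavy graph $G$ of order $n$, then, under any labeling,
\[
d(b_1)+d(b_2)+d(b_3)\le n-3\quad\text{and}\quad d(a_1)+d(b_2)+d(b_3)\le n-1 .
\]
\end{lemma}

\begin{proof}
Each of the two triples is independent and, by (L1), contains no $o$-heavy pair. So its three vertices have no common neighbor. Hence it sends at most $(n-6)+s(M)-f(M)\le n-6$ edges to $G-M$. Within $M$, the degree sums are $3$ and $5$, respectively.
\end{proof}

Thus a light net satisfies none of the conditions of Theorem~\ref{ThHam}, and that theorem follows from Theorem~\ref{ThMain}. As all degrees are at least two, conditions (1) and (2) also lower the bound $n$ of~\cite{LRWZ} for nets.

\begin{corollary}\label{CoPair}
A 2-connected claw-$o$-heavy graph of order $n$ is hamiltonian if each induced net has two nonadjacent vertices with degree sum at least $n-2$.
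\end{corollary}

Next we solve the problem of \v{C}ada et al., in the larger class of claw-$o$-heavy graphs.

\begin{corollary}\label{CoEnd}
For a connected graph $S$ of order at least three, the following are equivalent.\\
(1) Every 2-connected claw-$o$-heavy graph $G$ in which all end-vertices of induced copies of $S$ have degree at least $(|V(G)|-2)/3$ is hamiltonian.\\
(2) $S\in\{P_3,P_4,P_5,P_6,Z_1,B,N,W\}$.
\end{corollary}

\begin{proof}
By \cite[Proposition~1]{CLNZ}, statement (1) implies (2), even when it is assumed only for claw-free graphs. Conversely, let $G$ be 2-connected, claw-$o$-heavy and non-hamiltonian, of order $n$. By Lemma~\ref{LeSum}, the net of Theorem~\ref{ThMain} has an end-vertex of degree at most $(n-3)/3$. This is an end-vertex of induced copies of $N$, $P_6$ and $W$, and hence of every graph in (2).
\end{proof}

The usual extremal graphs for Theorem~\ref{ThCF} (see~\cite{CF}), with arbitrary clique sizes, show that our bounds are sharp.

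\begin{construction}
Take three disjoint cliques of orders $n_1,n_2,n_3\ge3$, and add two disjoint triangles, each with one vertex in every clique. The resulting graph has order $n=n_1+n_2+n_3$ and is 2-connected, claw-free and non-hamiltonian.
\end{construction}

Each induced net $M$ of this graph uses one of the added triangles, and we may assume that $L_i$ lies in the $i$th clique. Then $d(a_i)=n_i+1$, $d(b_i)\ge n_i-1$ and $f(M)=0$. So every net satisfies (1), (2) and (4) of Theorem~\ref{ThHam} with the right-hand side lowered by one. If $n_3=3$, then $d(a_1)+d(a_2)=n-1$ and $d(a_1)+d(b_2)\ge n-3$, so (3) and Corollary~\ref{CoPair} are sharp as well. The net-free graphs $K_{m,m+1}$ show that the bound $n$ on claws cannot be replaced by $n-1$.

We have not been able to decide whether the pair condition on claws can also be relaxed to a condition on triples. Following Flandrin, Jung and Li~\cite{FJL}, a natural candidate is $d(u)+d(v)+d(w)\ge n+|N(u)\cap N(v)\cap N(w)|$ for the end-vertices $u,v,w$ of each induced claw.

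\section{Proof of Theorem~\ref{ThClosure}}\label{transfer}

Let $G$ be a claw-$o$-heavy graph of order $n$, and let $G'=\clc(G)=L(H)$. We write $d$ and $d'$ for degrees in $G$ and $G'$.

A \emph{spider} with \emph{center} $c$ is an induced subgraph of $H$ formed by three paths $cx_iy_i$ that share only $c$. Since $H$ is triangle-free, the isometric nets of $G'$ are exactly the line graphs of spiders. Given a spider with net $M'$, put
\[
R=\partial(c),\qquad E_i=\partial(x_i)\cup\partial(y_i),\qquad \alpha_i=cx_i .
\]
The sets $E_1,E_2,E_3$ are pairwise disjoint, and $R\cap E_i=\{\alpha_i\}$. In $G'$, the closed neighborhood of $x_iy_i$ is $E_i$, and that of the limb $\{\alpha_i,x_iy_i\}$ is $R\cup E_i$. Therefore
\begin{equation}\label{EqSF}
s(M')=|R|-3,\qquad f(M')=n-|R\cup E_1\cup E_2\cup E_3| .
\end{equation}

Theorem~\ref{ThClosure} follows from the first assertion of the next lemma. The way we locate a net of $G$ is that of \cite[Lemma~4.2]{SBZL}; a related argument for claw-free graphs appears in~\cite{CF}.

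\begin{lemma}\label{LeTransfer}
If $M'$ is light in $G'$, then $G$ has a light net $M$. Moreover, $M$ can be chosen so that the following holds for each $i$. If $H-\{x_i,y_i\}$ contains a path $cx_jm_1m_2m_3$ for some $j\ne i$, then the vertex $b_i$ of $M$ is an end-vertex of an induced $P_6$ and of an induced $W$ of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LePath}, $\alpha_i$ has a neighbor $\beta_i\in I(x_i)\cup\{x_iy_i\}$ in $G$. Put $X_i=I(c)\cup\{\alpha_i,\beta_i\}$. Then
\begin{equation}\label{EqNbr}
N_G[\beta_i]\subseteq E_i\quad\text{and}\quad N_G[X_i]\subseteq R\cup E_i .
\end{equation}
Let $i\ne j$, $e\in X_i$ and $g\in(R\cup E_j)\setminus\{e\}$. We claim that
\begin{equation}\label{EqPair}
d(e)+d(g)\le n-1\quad\text{unless }(e,g)=(\beta_i,\alpha_i).
\end{equation}
If $g\ne\alpha_i$, this follows from (L1) for $M'$, since $d(e)\le\max\{d'(\alpha_i),d'(x_iy_i)\}$. If $g=\alpha_i$ and $e\in I(c)$, then $d(e)+d(g)\le d'(\alpha_j)+d'(\alpha_i)\le n-1$.

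The graph $G[X_1\cup X_2\cup X_3]$ is connected by Lemma~\ref{LePath}, and $\beta_1,\beta_2,\beta_3$ are leaves in it. Take the paths $J_i$ of Lemma~\ref{LeThree}. Each $J_i$ ends with $\alpha_i\beta_i$, so it lies in $X_i$, apart possibly from a common origin. If there were a common origin, it would be the center of an induced claw that has no $o$-heavy pair, by~\eqref{EqPair}. Hence the origins form a triangle.

Let $a_i,b_i$ be the first two vertices of $J_i$. These six vertices induce a net $M$ with $a_i\in R$ and $L_i\subseteq X_i$. If $\beta_i\in L_i$, then $\alpha_i\in L_i$, so \eqref{EqNbr} and~\eqref{EqPair} give (L1). By \eqref{EqSF} and~\eqref{EqNbr},
\[
s(M)\le |R|-3=s(M')\le f(M')\le f(M).
\]
Thus $M$ is light.

Now let $cx_jm_1m_2m_3$ be a path in $H-\{x_i,y_i\}$, and let $k$ be the third index. Put $e_1=x_jm_1$, $e_2=m_1m_2$, $e_3=m_2m_3$ and
\[
\Omega=\{e_1,e_2,e_3\}\cup I(x_j)\cup I(m_1)\cup I(m_2).
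\]
The set $\Omega$ is disjoint from $R\cup E_i$, so it has no neighbor in $X_i$.

We first find the $P_6$. By Lemma~\ref{LePath}, $G[\Omega\cup\{\alpha_j\}]$ has an induced path from $\alpha_j$ to $e_3$, and this path must contain $e_1$ and $e_2$. Precede it by $b_i$, $a_i$ and the vertices of $J_j$ before $\alpha_j$, all of which lie in $X_i$. We get an induced path of order at least six starting at $b_i$.

It remains to find the $W$. If $J_j$ has at least three vertices, then its first three, together with $a_i,b_i,a_k$, induce a $W$. So let $a_j=\alpha_j$. The graph $G[E_j]$ is connected by Lemma~\ref{LePath}, and $E_j\setminus\{\alpha_j\}$ has no neighbor in $\{a_i,b_i,a_k\}$. Hence an induced path of order three starting at $\alpha_j$ in $G[E_j]$ gives a $W$ in the same way.

We may therefore assume that $\alpha_j$ is adjacent in $G$ to all other members of $E_j$. Then $y_j$ is a leaf of $H$, so $x_jy_j\in I(x_j)$ and $x_jy_j\ne e_1$. By Lemma~\ref{LePath}, $e_1$ has neighbors $g\in I(x_j)$ and $h\in I(m_1)\cup\{e_2\}$ in $G$. The triangle $\alpha_je_1g$, the edge $e_1h$ and the path $\alpha_ja_ib_i$ form an induced $W$. In every case $b_i$ is an end-vertex of the $W$ found.
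\end{proof}

\section{Structure of non-hamiltonian closures}\label{structure}

Brousek~\cite{Brousek} proved that every 2-connected non-hamiltonian claw-free graph has an induced subgraph made of two triangles linked by three paths or triangles. The proofs in~\cite{CLNZ,CF,LN} start from this subgraph. Its nets need not be isometric, so the neighborhoods of their end-vertices may overlap. We show that in a closure the overlap can be avoided.

\begin{theorem}\label{ThStructure}
Let $H$ be an essentially 2-edge-connected triangle-free graph with no DCT. Then there are a connected induced subgraph $Q$ of order at least two and two distinct nonadjacent vertices $c,c'\in N(Q)$ with the following property. For both orderings $(u,u')$ of $\{c,c'\}$, there is an induced path $y_1x_1ux_2y_2$ that meets $N[Q]$ only in $u$, such that $x_1$ and $u'$ lie in the same component of $H-Q-u$.
\end{theorem}

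Choose an edge $x_3y_3$ of $Q$ with $x_3$ adjacent to $u$. Together with the above path, it gives a spider with center $u$ that avoids $u'$. Passing to line graphs and using Theorem~\ref{ThHN}, we get the following.

\begin{corollary}\label{CoTwo}
Let $G$ be a 2-connected non-hamiltonian line graph of a triangle-free graph. Then $G$ has two isometric nets whose triangles lie in disjoint maximal cliques, and each of these cliques is disjoint from the other net.
\end{corollary}

In particular, an essentially 2-edge-connected triangle-free graph without spiders has a DCT. This is the closed trail analogue of a conjecture of Chiba, Furuya and Tsuchiya on dominating cycles (see \cite[Remark~1]{CFT}), which we do not settle here.

We first deduce the main theorem, and then prove Theorem~\ref{ThStructure}.

\subsection*{Proof of Theorem~\ref{ThMain}.}

Let $G$ be 2-connected, claw-$o$-heavy and non-hamiltonian, and let $G'=\clc(G)=L(H)$. By Theorems~\ref{ThCada} and~\ref{ThHN}, we can apply Theorem~\ref{ThStructure} to $H$. Assume that $d_H(c)\le d_H(c')$. Take the above spider with center $c$, where $x_3y_3\in E(Q)$, and use the notation of Section~\ref{transfer}.

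We show that its net $M'$ is light in $G'$. The set $\partial(c')$ is disjoint from $R$. As $H$ is triangle-free, it has at most one member in each $E_i$. So \eqref{EqSF} gives $f(M')\ge d_H(c')-3\ge s(M')$, which is (L2).

For (L1), let $e\in\{\alpha_i,x_iy_i\}$ and $g\in(R\cup E_j)\setminus\{\alpha_i\}$ with $j\ne i$. By Theorem~\ref{ThCada}(2), we may assume that $e$ and $g$ are adjacent in $G'$. Then $e=cx_i$ and $g=cp$ for some vertex $p$. The four distinct vertices $c,c',x_i,p$ span at most four edges. Hence the number of edges incident with them is at least
\[
d_H(c)+d_H(c')+d_H(x_i)+d_H(p)-4\ \ge\ d'(e)+d'(g).
\]
If $x_k\notin\{x_i,p\}$, then $x_ky_k$ is not one of these edges. So $d'(e)+d'(g)\le n-1$.

By Lemma~\ref{LeTransfer}, it now suffices to find, for each $i$, a path of length at least four in $H-\{x_i,y_i\}$ that starts with some $cx_j$. Let $y_1'x_1'c'x_2'y_2'$ be the induced path at $c'$. The sets $\{x_1',y_1'\}$ and $\{x_2',y_2'\}$ avoid $Q$ and $c$, and no vertex or edge of $H$ meets both.

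For $i\in\{1,2\}$, start with $cx_3$, continue through $Q$ to $c'$, and append a pair $x_\ell'y_\ell'$ disjoint from $\{x_i,y_i\}$. For $i=3$, take a path $cx_1\cdots c'$ in $H-Q$. If its length is less than four, its interior is a vertex or an edge, so again we can append one of the two pairs. \qed

\subsection*{Proof of Theorem~\ref{ThStructure}.}

If the conclusion holds for an induced subgraph of $H$, then it holds for $H$. So we may assume that every essentially 2-edge-connected proper induced subgraph of $H$ has a DCT. This assumption is used only in the first claim.

\begin{claim}\label{ClP5}
Let $x,x',u^*$ be three distinct neighbors of a vertex $u$, all in the same component of $H-u$. Then $H$ has an induced path $yxux'y'$.
\end{claim}

\begin{proof}
Suppose not. Put $Y_0=N(x)\cap N(x')$, $Y=N(x)\setminus Y_0$ and $Y'=N(x')\setminus Y_0$. Then $u\in Y_0$, and every vertex of $Y$ is adjacent to every vertex of $Y'$. By symmetry, we may assume that
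\begin{equation}\label{EqY}
Y=\emptyset\quad\text{or}\quad |Y|\ge|Y'|\ge1 .
\end{equation}
In the first case put $z=x'$, and in the second fix $z\in Y'$. Let $D$ be the tree formed by the edges from $x'$ to $Y_0$ and, if $Y\neq\emptyset$, the edge $x'z$ and the edges from $z$ to $Y$.

Since $D$ avoids $x$ and contains $N(x)$, the graph $H-x$ is connected. Since $D-u$ is connected too, $u^*$ is joined to $x'$ in $H-\{u,x\}$. Thus $ux'$ lies on a cycle of $H-x$. Delete all bridges of $H-x$ from that graph, and let $K$ be the component containing $ux'$.

Call the components of $H-x-V(K)$ \emph{branches}. Each branch $J$ is joined to $K$ by exactly one edge $k_Jt_J$, where $k_J\in V(K)$, and this edge is a bridge of $H-x$. The subgraph induced by $V(K)$ and all the vertices $t_J$ is essentially 2-edge-connected, so it has a DCT $T_0$. This trail lies in $K$ and contains every $k_J$.

\medskip
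\noindent\emph{Case 1. No branch has more than one vertex.}

Here $T_0$ is a DCT of $H-x$. Since $H$ has no DCT, no closed trail contains $V(T_0)\cup\{x\}$, and $x$ has a neighbor $p\notin V(T_0)$. All neighbors of $p$ other than $x$ lie on $T_0$.

Suppose that $p\in Y$. For any $w\in Y_0$ and $w'\in Y'$, Lemma~\ref{LeSwitch}(2) applied to the cycle $xpw'x'wx$ shows that $wx'w'$ is a neck of $T_0$. By Lemma~\ref{LeSwitch}(3), $N(x')=\{u,z\}$. Switching $T_0$ along $xpzx'ux$ and deleting the isolated vertex $x'$ now gives a DCT of $H$, a contradiction.

So $p\in Y_0$, and $x'\in V(T_0)$. If $Y_0$ had another vertex $w$, switching along $xpx'wx$ would give a DCT of $H$. Hence $Y_0=\{u\}$ and $p=u$. As $x$ is not a leaf, $Y\ne\emptyset$. For every $y\in Y$, the cycle $xux'zyx$ shows that $x'zy$ is a neck of $T_0$. So $|Y|=1$ by Lemma~\ref{LeSwitch}(3), and $N(x')=\{u,z\}$ by~\eqref{EqY}. But then $x'z$ is the only edge of $T_0$ at $x'$, a contradiction.

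\medskip
\noindent\emph{Case 2. Some branch is nontrivial.}

Let $P$ be the induced path $xux'z$, read as $xux'$ if $z=x'$. Consider any nontrivial branch $J$. Neither end of $k_Jt_J$ is a leaf, so this edge is not a bridge of $H$. Thus $J$ contains a neighbor of $x$, and the path of $D$ from $x'$ to this neighbor uses $k_Jt_J$. It follows that either $k_J=x'$, or $k_J=z\ne x'$ and $t_J\in Y$.

Let $P_J$ be the segment of $P$ from $x$ to $k_J$, and let $H_J=H[V(J)\cup V(P_J)]$. In $H_J$, all vertices of $P_J-x$ have degree two. The vertices of $P_J$, the vertex $t_J$ and the neighbors of $x$ in $J$ all lie on cycles of $H_J$ through $x$. So a bridge of $H_J$ cuts off a part of $J$ containing none of them, and is also a bridge of $H$. Hence $H_J$ is essentially 2-edge-connected. It does not contain $u^*$, so it has a DCT.

This DCT dominates both $ux'$ and an edge of $J$, and therefore contains all of $P_J$. Removing the edges and inner vertices of $P_J$ leaves a trail $T_J$ from $x$ to $k_J$. It dominates all edges of $J$, and each of its edges has an end in $J$.

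Let $U$ be the union of $T_0$ and the trails $T_J$ over all nontrivial branches. These trails are edge-disjoint. The graph $U$ is connected, contains $x$, and dominates all edges of $H$. Its vertices of odd degree are ends of trails $T_J$, so they lie in $\{x,x',z\}$. As $U$ is not a DCT, there are exactly two. Let $P^*$ be the segment of $P$ between them.

All degrees in $U\oplus P^*$ are even. Since $P^*-x$ lies in $K$, the edges that $P^*$ shares with $U$ belong to $T_0$. If there were at most one such edge, $U\oplus P^*$ would be a DCT. Hence $P^*=xux'z$ with $z\ne x'$, and $z=k_J$ for some nontrivial branch $J$. A vertex $w'\in Y'\setminus\{z\}$ would put the bridge $zt_J$ on the cycle $zt_Jw'x'z$ of $H-x$. So $Y'=\{z\}$.

In $U\oplus P^*$, the edge $ux$ and the trail $T_J$ place $u,x,z$ in one component. Every vertex lies in this component or in that of $x'$. The two must differ, as $H$ has no DCT. Therefore $ux'z$ is a neck of $T_0$, and no nontrivial branch is attached at $x'$.

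Consequently no $w\in Y_0$ lies in a nontrivial branch, and the same argument applied to $U\oplus xwx'z$ shows that $wx'z$ is a neck of $T_0$. By Lemma~\ref{LeSwitch}(3), $Y_0=\{u\}$. Thus $N(x')=\{u,z\}$, and deleting the isolated vertex $x'$ from $U\oplus P^*$ gives a DCT of $H$, a contradiction.
\end{proof}

Now choose a closed trail $T$ that dominates as many edges as possible. Let $Q$ be a component of $H-V(T)$ with at least two vertices, and put $A=N(Q)\subseteq V(T)$. By the choice of $T$,
\begin{equation}\label{EqMax}
\text{no closed trail meets $Q$ and dominates all edges dominated by $T$.}
\end{equation}
For distinct $v,w\in A$, let $vQw$ denote a path from $v$ to $w$ with nonempty interior contained in $Q$.

\begin{claim}\label{ClA}
$A$ is an independent set with at least two vertices.
\end{claim}

\begin{proof}
If two vertices of $A$ are adjacent, or one has two neighbors in $Q$, then some cycle meets both $Q$ and $T$ and shares at most one edge with $T$. By Lemma~\ref{LeSwitch}(1), this contradicts~\eqref{EqMax}. So if $A=\{v\}$, then a single edge $vq$ leaves $Q$. It is a bridge and $q$ is not a leaf, so $v$ is a leaf and $T$ consists of $v$ alone. The trivial trail $q$ then contradicts~\eqref{EqMax}.
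\end{proof}

Let $c,c'$ be any two vertices of $A$, and let $\{u,u'\}=\{c,c'\}$. Since $T$ has no bridge, it has two edges $ux_1,ux_2$ leading into the component of $T-u$ that contains $u'$. So both $x_1$ and $x_2$ are joined to $u'$ in $H-Q-u$. By Claim~\ref{ClA}, $x_1,x_2\notin N[Q]$. It remains to find $y_1$ and $y_2$.

The component of $H-u$ containing $x_1$ and $x_2$ also contains $Q$, and hence a third neighbor of $u$. If neither $x_1$ nor $x_2$ has a neighbor in $A\setminus\{u\}$, then Claim~\ref{ClP5} gives the required path. By symmetry, we may therefore assume that $x_1$ is adjacent to some $v\in A\setminus\{u\}$. For $i=1,2$, choose $y_i$ by the first of the following rules that applies.
\begin{itemize}
\item[(a)] If $x_i$ has a neighbor outside $V(T)$, let $y_i$ be such a neighbor.
\item[(b)] If $d_T(x_i)\ge4$, let $y_i\ne u$ be a neighbor of $x_i$ in $T$ such that $ux_iy_i$ is not a neck of $T$. It exists by Lemma~\ref{LeSwitch}(3).
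\item[(c)] Otherwise let $x_iy_i$ be the edge of $T$ at $x_i$ other than $x_iu$, and call $x_i$ \emph{idle}.
\end{itemize}
If $x_i$ is not idle, then $ux_iy_i$ is not a neck of $T$. If $x_i$ is idle, then any closed trail containing $V(T)\setminus\{x_i\}$ dominates all edges dominated by $T$.

We have $y_i\notin V(Q)$, since $x_i\notin A$. If $y_i\in A$, switch $T$ along the cycle $ux_iy_iQu$, and delete $x_i$ if it is idle. By Lemma~\ref{LeSwitch}(2), the result is a closed trail, and it contradicts~\eqref{EqMax}. Hence $y_1,y_2\notin N[Q]$.

Let $F$ be obtained by switching $T$ along the cycle $ux_1vQu$. By \eqref{EqMax} and Lemma~\ref{LeSwitch}(2), $F$ has exactly two components: $F_0$, containing $u,v,x_2$, and $F_1$, containing $x_1$. The only edges of $T$ leaving $V(F_1)$ are $x_1u$ and $x_1v$. For each $i$, either $y_i\notin V(F)$ or $x_iy_i\in E(F)$. Hence
\[
y_1\notin V(F_0)\quad\text{and}\quad y_2\notin V(F_1).
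\]

If $y_1$ is adjacent to $x_2$, then the cycle $ux_1y_1x_2u$ shares at most one edge with each of $F_0$ and $F_1$. By Lemma~\ref{LeSwitch}(1), this contradicts~\eqref{EqMax}. So $y_1x_2\notin E(H)$, and in particular $y_1\ne y_2$.

Finally, suppose that $y_2$ is adjacent to $x_1$ or to $y_1$. Let $C$ be the cycle $ux_2y_2x_1u$ or $ux_2y_2y_1x_1u$, respectively. The only edges of $C$ that can lie in $F$ are $ux_2$ and $x_2y_2$ in $F_0$, and $x_1y_1$ in $F_1$. So one component $F^*$ of $F\oplus C$ contains $V(F_1)$, $V(C)\setminus\{x_2\}$ and the path $vQu$. Every vertex of $F\oplus C$ outside $F^*$ lies in the component of $x_2$.

If $x_2$ is idle, then it is isolated in $F\oplus C$, and $F^*$ contradicts~\eqref{EqMax}. If $y_2$ was chosen by (a), then $x_2y_2$ is an edge of $F\oplus C$. If $y_2$ was chosen by (b), then $T-\{ux_2,x_2y_2\}$ has a path from $x_2$ to $\{u,v,y_2\}$. A shortest such path avoids $F_1$, and so lies in $F\oplus C$. In both of these cases $x_2\in V(F^*)$, and $F^*$ again contradicts~\eqref{EqMax}.

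Since $H$ is triangle-free, $y_1x_1ux_2y_2$ has no other possible chord. It is therefore an induced path that meets $N[Q]$ only in $u$, as required. \qed

\end{document}
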